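\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{D^{2,2,2}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\sub}{\subseteq}
\newcommand{\fl}[1]{\lfloor #1/2\rfloor}
\newcommand{\ce}[1]{\lceil #1/2\rceil}
\newcommand{\case}[1]{\smallskip\underline{#1}.}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Perfect elements: exact relations and completeness]
{Perfect elements in modular lattices:\\ exact relations and completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\D$ be the modular lattice freely generated by three two-element
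chains. Stekolshchik constructed a set $H^+$ of perfect elements of $\D$
and proved that it is a distributive lattice modulo linear equivalence.
He conjectured that the two relations behind this theorem hold in $\D$
itself, and that $H^+$ and its dual $H^-$ exhaust the perfect elements.
We prove both relations and show that $H^+\cup H^-$ is a distributive
sublattice of $\D$. We also prove the completeness conjecture over every
fixed field.

Completeness is deduced from a classification valid for an arbitrary
finite poset, tame or wild: perfect elements correspond to finitely
generated successor-closed sets of indecomposable representations.
Finally, we show that the completeness conjecture is false if linear
equivalence is required over all fields at once.
\end{abstract}

\subjclass[2020]{16G20, 06C05, 06B25}
\keywords{Modular lattices, perfect polynomials, representations of posets}

\maketitle
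\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Modular lattices, representations, perfect elements}

We write $a+b$ for the sum and $ab$ for the intersection in a lattice.
For a finite poset $\cS$, let $L(\cS)$ be the modular lattice freely
generated by $\cS$, with a least element $0$ and a greatest element $I$
adjoined. An antichain of $r$ elements gives the lattice $D^r$. Three
chains $x_i\sub y_i$, $i=1,2,3$, give the lattice $\D$.

Fix a field $K$. A representation of $L(\cS)$, or an \emph{$\cS$-space},
is a finite dimensional $K$-space $X$ with subspaces $X_p$, $p\in\cS$,
such that $X_p\sub X_q$ for $p\le q$. Each $a\in L(\cS)$ has a value
$a(X)\sub X$, where $0(X)=0$ and $I(X)=X$. A morphism $f\colon X\to Y$ is
a linear map with $f(X_p)\sub Y_p$ for all $p$. We have
$f(a(X))\sub a(Y)$ and $a(X\oplus Y)=a(X)\oplus a(Y)$.

The element $a$ is \emph{perfect over $K$} if $a(X)$ is $0$ or $X$ for
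every indecomposable $X$. We write $a\equiv b\bmod\theta_K$
(\emph{linear equivalence}) if $a(X)=b(X)$ for all $X$. Indecomposables
are taken up to isomorphism, and we put
\[
 \cT(a)=\{X\text{ indecomposable}\mid a(X)=X\},\qquad
 Z(a)=\{X\text{ indecomposable}\mid a(X)=0\}.
\]
If a chain of nonzero morphisms between indecomposables leads from $X$ to
$Y$, then $Y$ is a \emph{successor} of $X$, and $X$ is a
\emph{predecessor} of $Y$. A set $\cT$ of indecomposables is
\emph{finitely generated} if it has a finite subset such that every
$X\in\cT$ is spanned by the images of morphisms from members of this
subset.

\subsection{The theorems on perfect elements}

Stekolshchik \cite{St04} defined \emph{cumulative polynomials}
$x_t(n)$, $y_t(n)$, $x_0(n)$ in $\D$, where $t=1,2,3$ and $n\ge1$; they
are recalled in \S\ref{s_adm}. Put $x_t(0)=0$. For $n\ge0$ and
$\{t,j,k\}=\{1,2,3\}$, set
\begin{equation}\label{abc}
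\begin{aligned}
 d_t(n)&=x_t(n)+y_t(n+1), &\qquad a_t(n)&=d_j(n)+d_k(n),\\
 b_t(n)&=a_t(n)+x_t(n+1), & c_t(n)&=a_t(n)+y_t(n+1).
\end{aligned}
\end{equation}
The elements $a_t(n),b_t(n),c_t(n)$ are perfect over every field
\cite[Prop.~3.1.1]{St04}. Let $H^+(n)$ be the sublattice they generate,
and let $H^+=\bigcup_{n\ge0}H^+(n)$. Let $a\mapsto a^*$ be the
anti-automorphism of $\D$ exchanging $x_i$ with $y_i$ and $0$ with $I$.
Put
\[
 H^-=(H^+)^*,\qquad H=H^+\cup H^-\cup\{0,I\}.
\]

The main theorem of \cite{St04} (Theorem 3.10.2) says that $H^+$ is a
distributive lattice modulo linear equivalence. Our first theorem removes
this restriction and shows that no perfect element is missing. It proves
Conjectures 1, 2 and 3 of the list closing \cite{St04}, the first of them
over each fixed field.

\begin{theorem}\label{thA}
1) For all $n\ge0$ and $t=1,2,3$, the following relations hold in $\D$:
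\[
 x_0(n+2)=a_1(n)a_2(n)a_3(n),\qquad a_t(n)\,x_t(n+1)\sub y_t(n+2).
\]

2) The sets $H^+$ and $H$ are distributive sublattices of $\D$. Every
element of $H^-$ is contained in every element of $H^+$.

3) For every field $K$, each element of $\D$ perfect over $K$ is
equivalent modulo $\theta_K$ to exactly one element of $H$.
\end{theorem}

Heading 3) comes from a classification which needs no hypothesis on the
poset. If $\cS$ is a disjoint union of chains, its \emph{star quiver} is
the Hasse diagram of $\cS\cup\{I\}$, oriented towards $I$.

\begin{theorem}\label{thB}
Let $\cS$ be any finite poset and $K$ any field.

1) The map $a\mapsto\cT(a)$ is an isomorphism from the lattice of
elements of $L(\cS)$ perfect over $K$, taken modulo $\theta_K$, onto the
lattice of finitely generated successor-closed sets of indecomposable
$\cS$-spaces.

2) Let $\cS$ be a disjoint union of chains whose star quiver is not of
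Dynkin type. A successor-closed set is finitely generated if and only if
it is a finite set of preinjective $\cS$-spaces, or its complement is a
finite set of preprojective $\cS$-spaces.
\end{theorem}

Perfectness is also often defined by means of all fields at once, as in
\cite{St06}. With this reading the completeness conjecture fails.

\begin{theorem}\label{thC}
Let $p$ run over $0$ and the prime numbers.

1) Let $a\in\D$ be perfect over every field. There is a unique family
$(h_p)$ in $H$ such that $a\equiv h_p\bmod\theta_K$ for all fields $K$ of
characteristic $p$. Moreover, $h_p=h_0$ for all but finitely many $p$.

2) There is a number $n_0$ such that every family $(h_p)$ in
$\bigcup_{n\ge n_0}H^+(n)$ with $h_p=h_0$ for all but finitely many $p$
arises in this way.
\end{theorem}

\subsection{Bibliographic notes}

Perfect elements were introduced by Gelfand and Ponomarev \cite{GP74},
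who constructed them in $D^r$. The completeness of their list is due to
Dlab and Ringel \cite{DR80} and Cylke \cite{Cyl82}. Another construction
for $D^4$ was found by Herrmann \cite{H82}; see also \cite{H09,St06}.
Ponomarev described the perfect elements for Dynkin diagrams by
hereditary subsets of the Auslander--Reiten quiver. Cylke constructed
sublattices of perfect elements for posets of finite type and of finite
growth. For these last two works we rely on the account in
\cite[\S1.3]{St04}. Theorem \ref{thB} extends the descriptions for $D^r$
and for Dynkin diagrams to all finite posets.

Several tools used below are known. Pointed spaces representing
polynomials are the free realizations of the model theory of modules
\cite{Pr09}. The minimal generator in \S\ref{s_suff} is an instance of
the minimal covers of Auslander and Smal\o{} \cite{AS80}. Ringel
\cite{Ri98} proved that exceptional representations of quivers are tree
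modules. Grzecza, Kasjan and Mr\'oz \cite{GKM12} extended this to posets
by means of Belitskii's algorithm \cite{Be00}. Lemma \ref{forest} is a
version of their result, and we prove it in the form we need. The pairs
of polynomials $F,\bar F$, and so on, in Section \ref{sec2} are modelled
on the functorial filtrations of \cite{GP68}. In Section \ref{sec5} the
characteristic is detected by the classical construction of von Staudt.

\subsection{Outline of this work}

In Section \ref{sec2} we write the admissible polynomials in a uniform
way and prove Theorem \ref{thA}, 1). Heading 2) is proved in Section
\ref{sec3}. Section \ref{sec4} contains the proofs of Theorem \ref{thB}
and of heading 3). Theorem \ref{thC} is proved in Section \ref{sec5}.
The comparison of our formulas with the table of \cite{St04} is placed in
Appendix \ref{appA}, and the matrix reduction in Appendix \ref{appB}.

\section{Atomic, admissible and cumulative polynomials}\label{sec2}

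All calculations in this section take place in $\D$ itself.

\subsection{Two consequences of the modular law}

If $w\sub p+q$, we call $p'=p(w+q)$ and $q'=q(w+p)$ the
\emph{components} of $w$ in this sum. Since $p'+q'=(p+q)(w+p)(w+q)$ and
$w+p'=w+q'=(w+p)(w+q)$, we have
\begin{equation}\label{split}
 w\sub p'+q',\qquad p'\sub w+q',\qquad q'\sub w+p'.
\end{equation}
Further, for finite families, repeated use of the modular law gives
\begin{equation}\label{indep}
 \Bigl(\sum_\alpha p_\alpha\Bigr)\bigcap_\alpha q_\alpha
 =\sum_\alpha p_\alpha q_\alpha
 \qquad\text{if } p_\alpha\sub q_\beta\text{ for all }\alpha\ne\beta .
\end{equation}

\subsection{Atomic and admissible elements}\label{s_adm}

The indices $1,2,3$ are read modulo $3$. Once $i$ is fixed, the indices
$+$ and $-$ stand for $i+1$ and $i-1$. Define the \emph{atomic elements}
by $u^i_0=v^i_0=I$ and
\[
 u^i_{k+1}=x_i+U^+_k,\qquad v^i_{k+1}=x_i+V^-_k,\qquad
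 \text{where } U^i_k=y_iu^i_k,\quad V^i_k=y_iv^i_k .
\]
By induction, these elements decrease with $k$, and
\begin{equation}\label{basic}
\begin{aligned}
 x_i+x_+&\sub u^i_k, &\qquad U^i_k&\sub u^-_{k+1}, &\qquad
 U^i_{k+1}&=x_i+y_iU^+_k,\\
 x_i+x_-&\sub v^i_k, & V^i_k&\sub v^+_{k+1}, &
 V^i_{k+1}&=x_i+y_iV^-_k .
\end{aligned}
\end{equation}
We use \eqref{basic} without further reference. For $r,s\ge0$ put
\[
 R^i_r=U^i_{\fl r}u^+_{\ce r},\qquad
 S^i_s=V^i_{\fl s}v^-_{\ce s},\qquad e^i_{r,s}=R^i_rS^i_s .
\]
The word \emph{symmetry} refers to the automorphism of $\D$ exchanging
the chains $i+1$ and $i-1$. It exchanges $u$ with $v$, $U$ with $V$, $R$
with $S$, and the two lower indices of $e$. We have
\begin{gather}
 R^i_r\sub u^i_{\fl r}\,u^+_{\ce r}\,u^-_{\fl r+1},\label{R1}\\
 x_i+R^+_r=u^i_{\fl r+1}\,u^-_{\ce r},\qquad
 R^i_{r+1}=y_i(x_++R^-_r),\label{R2}
\end{gather}
and the symmetric relations for $S$. Indeed, the first equality in
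\eqref{R2} is the modular law, as $x_i\sub u^-_k$. The second follows
from the first, taken with $i+1$ in place of $i$. Next, for $k,l\ge0$ put
\begin{align*}
 F^i_{k,l}&=x_iu^+_kv^-_l, &
 \bar F^i_{k,l}&=U^-_k+V^+_l=u^+_{k+1}+v^-_{l+1},\\
 G^i_{k,l}&=U^-_kV^+_l, &
 \bar G^i_{k,l}&=y_i+x_-u^i_k+x_+v^i_l .
\end{align*}
When $i,k,l$ are fixed we abbreviate $\xi_-=x_-u^i_k$ and
$\xi_+=x_+v^i_l$. Since $G^i_{k,l}\sub y_+y_-$, and since
$u^i_ku^-_{k+1}=U^i_k+\xi_-$, we get
\begin{gather}
 G^i_{k,l}\sub u^-_ku^+_{k+1}u^i_{k+2}\;v^+_lv^-_{l+1}v^i_{l+2},
 \label{G1}\\
 u^i_ku^-_{k+1}\sub y_i+\xi_-\sub\bar G^i_{k,l},\qquad
 v^i_lv^+_{l+1}\sub y_i+\xi_+\sub\bar G^i_{k,l}.\label{G2}
\end{gather}

A triple $\alpha=(j;r,s)$ has \emph{level} $r+s$ and \emph{type}
$j+r-s\pmod 3$. Its \emph{admissible elements} are
$e_\alpha=e^j_{r,s}$, $f_\alpha$ and $g_\alpha=e_\alpha\bar f_\alpha$,
where $f_\alpha$ and $\bar f_\alpha$ are given by the following table.
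\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c||c|c|c|}
\hline
Line & $\alpha$ & $f_\alpha$ & $\bar f_\alpha$\\ \hline\hline
A & $(i;2k,2l)$ & $F^i_{k,l}$ & $\bar F^i_{k,l}$\\ \hline
B & $(-;2k+1,2l)$, $(+;2k,2l+1)$ & $G^i_{k,l}$ & $\bar G^i_{k,l}$\\ \hline
C & $(i;2k+1,2l+1)$ & $(x_++x_-)U^i_kV^i_l$ & $U^i_{k+1}+V^i_{l+1}$\\ \hline
\end{tabular}
\end{center}
In each line the type is $i+2k-2l$, and $f_\alpha\sub e_\alpha$. We
assign to each admissible element the level and the type of its triple.
The \emph{cumulative polynomials} are
\[
 x_t(n+1)=\sum f_\alpha,\qquad y_t(n+1)=\sum e_\alpha,\qquad
 z_n:=x_0(n+2)=\sum g_\alpha .
\]
The first two sums run over the triples of level $n$ and type $t$, and
the third over all triples of level $n$. These are exactly the elements
of $\D$ defined in \cite{St04}; see Appendix \ref{appA}.

\begin{lemma}\label{noC}
Line C may be omitted from the sum defining $x_t(n+1)$.
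\end{lemma}

\begin{proof}
In Line C, the first component of $f_\alpha$ in $x_++x_-$ is
$x_+(f_\alpha+x_-)\sub x_+u^-_{k+1}v^i_l=F^+_{k+1,l}$. By symmetry the
second lies in $F^-_{k,l+1}$. Both have the same level and type as
$\alpha$.
\end{proof}

\subsection{The intersection $a_t(n)x_t(n+1)$}

\begin{lemma}\label{Fbar}
Let $f$ be $F^i_{k,l}$ or $G^i_{k,l}$, of level $n$ and type $t$, and let
$\bar f$ be $\bar F^i_{k,l}$ or $\bar G^i_{k,l}$, respectively.

1) The element $\bar f$ contains $a_t(n)$, and it contains every element
$F$ or $G$ of level $n$ whose indices differ from $(i,k,l)$.

2) We have $f\bar f\sub y_t(n+2)$.
\end{lemma}

\begin{proof}
1) By Lemma \ref{noC}, $a_t(n)$ is a sum of elements $e$ of level $n$ and
elements $F$ or $G$ of level $n-1$, all of type different from $t$. Let
$r+s=n$.

\case{Case $f=F^i_{k,l}$, $n=2k+2l$}
By \eqref{R1}, $e^i_{r,s}\sub\bar f$ if $r>2k$ or $s>2l$. Also
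$e^+_{r,s}\sub\bar f$ if $r\ge2k+2$ or $s\ge2l$, and symmetrically for
$e^-_{r,s}$. The triples not covered are $(i;2k,2l)$, $(+;2k+1,2l-1)$ and
$(-;2k-1,2l+1)$, and they have type $t$.

Let $k'+l'=k+l-1$. Then $G^i_{k',l'}\sub\bar f$, since $k'\ge k$ or
$l'\ge l$. By \eqref{G1}, $G^+_{k',l'}\sub u^+_{k'+2}v^-_{l'}\sub\bar f$,
since $k'+2>k$ or $l'>l$. The case of $G^-$ is symmetric.

Finally, let $k'+l'=k+l$. Then $F^\pm_{k',l'}\sub x_\pm\sub\bar f$, and
$F^i_{k',l'}\sub\bar f$ if $k'>k$ or $l'>l$.

\case{Case $f=G^i_{k,l}$, $n=2k+2l+1$}
All elements $e^i$, $F^i$, $G^\pm$ lie in $y_i\sub\bar f$. By \eqref{R1}
and \eqref{G2}, $e^-_{r,s}\sub\bar f$ if $r\ge2k+2$ or $s\ge2l+1$. The
remaining triple $(-;2k+1,2l)$ has type $t$.

Let $k'+l'=k+l$. The element $F^-_{k',l'}=x_-u^i_{k'}v^+_{l'}$ lies in
$\xi_-$ if $k'\ge k$, and in $v^i_lv^+_{l+1}$ otherwise. The cases of
$e^+$ and $F^+$ are symmetric. Finally, $G^i_{k',l'}\sub\bar f$ if $k'>k$
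or $l'>l$, by \eqref{G1} and \eqref{G2}.

\smallskip
2) Put $w=f\bar f$.

\case{Case $f=F^i_{k,l}$}
Let $p,q$ be the components of $w$ in $U^-_k+V^+_l$. Since
$w\sub u^+_kv^-_l$, we have $w+V^+_l\sub v^-_l$ and $w+U^-_k\sub u^+_k$.
Hence
\begin{equation}\label{pq}
 p\sub U^-_kV^-_l,\qquad q\sub U^+_kV^+_l\sub u^i_{k+1}v^+_l .
\end{equation}
By \eqref{split}, $p\sub w+q\sub x_i+q\sub u^i_{k+1}v^+_l$. Thus
$p\sub e^-_{2k+1,2l}$, and by symmetry $q\sub e^+_{2k,2l+1}$. These
elements have level $n+1$ and type $t$.

\case{Case $f=G^i_{k,l}$}
Put $\eta=y_i(w+\xi_-+\xi_+)$. Each of $w,\xi_-,\xi_+$ lies in
$u^i_ku^+_{k+1}v^i_lv^-_{l+1}$, so $\eta\sub e^i_{2k+1,2l+1}$. By the
modular law, $w\sub(\eta+\xi_-)+(\eta+\xi_+)$. The first component of $w$
in this sum is $\eta+(\eta+\xi_-)(w+\xi_+)$. We have
\[
 \eta+\xi_-\sub u^-_{k+1},\qquad w+\xi_+\sub U^+_{k+1}V^+_lv^i_l ,
\]
so this component lies in $\eta+e^+_{2k+2,2l}$. By symmetry,
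\[
 w\sub e^+_{2k+2,2l}+e^i_{2k+1,2l+1}+e^-_{2k,2l+2}.
\]
All three summands have level $n+1$ and type $t$.
\end{proof}

\begin{proposition}\label{conj3}
We have $a_t(n)\,x_t(n+1)\sub y_t(n+2)$.
\end{proposition}

\begin{proof}
Let $f$ run over the elements $F$ or $G$ of level $n$ and type $t$. By
Lemmas \ref{noC} and \ref{Fbar} and by \eqref{indep},
\[
 a_t(n)\,x_t(n+1)\sub\Bigl(\sum f\Bigr)\bigcap\bar f
 =\sum f\bar f\sub y_t(n+2).\qedhere
\]
\end{proof}

\subsection{The intersection $a_1(n)a_2(n)a_3(n)$}

The first inclusion of the next lemma is due to Stekolshchik
\cite[\S2.13]{St04}. In our notation it has a short proof.

\begin{lemma}\label{sandwich}
For all $j,t$, we have $y_j(n+2)\sub z_n\sub a_t(n)$.
\end{lemma}

\begin{proof}
By \eqref{R1} and \eqref{G2},
\[
 R^i_{2k+1}\sub\bar F^i_{k,l},\qquad
 R^-_{2k+2}+R^+_{2k+1}\sub\bar G^i_{k,l},\qquad
 R^i_{2k+2}\sub U^i_{k+1}.
\]
So $e^j_{r+1,s}\sub g_{(j;r,s)}$ in all lines, and by symmetry
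$e^j_{r,s+1}\sub g_{(j;r,s)}$. This gives the first inclusion.

For the second, let $g=g_\alpha$ have level $n$. If its type is not $t$,
then $g\sub e_\alpha\sub a_t(n)$. Suppose that its type is $t$. We split
$g$ into components $p,q$ contained in $a_t(n)$.

\case{Line A}
Take the components in $U^-_k+V^+_l$. Relations \eqref{pq} hold, because
$g\sub u^+_kv^-_l$. Now $p\sub g+q\sub u^i_kv^+_l$. Hence
$p\sub e^-_{2k,2l}$, and by symmetry $q\sub e^+_{2k,2l}$. The types are
$t-1$ and $t+1$.

\case{Line B}
By symmetry let $\alpha=(-;2k+1,2l)$. Take the components in
$\xi_-+(y_i+\xi_+)$. We have
\[
 g+\xi_-\sub U^-_ku^i_kV^-_lv^i_l,\qquad
 (y_i+\xi_+)v^i_l=V^i_l+\xi_+\sub v^+_{l+1}.
\]
Hence $q\sub e^-_{2k,2l+1}$, of type $t-2$. Then $p\sub g+q\sub v^+_l$.
So $p\sub F^-_{k,l}$, of level $n-1$ and type $t-1$.

\case{Line C}
Take the components in $\bar f_\alpha=U^i_{k+1}+y_iV^-_l$. We have
$q\sub g+p\sub U^i_k$. So $q\sub U^i_kV^-_l=G^+_{k,l}$, of level $n-1$
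and type $t+1$. Both $g$ and $G^+_{k,l}$ lie in $e^i_{2k+1,2l}$. Hence
$p\sub U^i_{k+1}e^i_{2k+1,2l}=e^i_{2k+2,2l}$, of type $t+2$.
\end{proof}

\begin{lemma}\label{ebar}
For $\alpha=(i;r,s)$, put $\bar e_\alpha=x_i+R^+_r+S^-_s$.

1) If $\beta\ne\alpha$ has the same level as $\alpha$, then
$e_\beta\sub\bar e_\alpha$.

2) We have $e_\alpha\bar e_\alpha\sub f_\alpha+g_\alpha$.
\end{lemma}

\begin{proof}
1) Let $\beta=(+;r',s')$. If $r'\ge r$, then $e_\beta\sub R^+_r$.
Otherwise $s'>s$, and $e_\beta\sub S^+_{s+1}\sub x_i+S^-_s$ by
\eqref{R2}. The case $\beta=(-;r',s')$ is symmetric.

Let $\beta=(i;r',s')$. By symmetry we may assume $r'>r$. If
$\fl{r'}>\fl r$, then $R^i_{r'}\sub x_i+R^+_r$ by \eqref{R1} and
\eqref{R2}. There remains the case $r=2k$, $r'=2k+1$, $s'=s-1$. Here
$e_\beta\sub x_++R^-_{2k}$. The first component lies in
$x_+u^-_k\sub R^+_{2k}$, and the second in $y_-(x_++S^i_{s-1})=S^-_s$.

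\smallskip
2) Put $w=e_\alpha\bar e_\alpha$. As $f_\alpha\sub e_\alpha$, it suffices
to prove $w\sub f_\alpha+\bar f_\alpha$. We write $\alpha$ as in the
table.

\case{Line A}
We have $w\sub u^-_kv^+_l$, $x_i+R^+_{2k}\sub u^-_k$ and
$x_i+S^-_{2l}\sub v^+_l$. Therefore
\[
 w\sub x_i+R^+_{2k}v^+_l+S^-_{2l}u^-_k\sub x_i+m,
 \qquad\text{where } m=U^+_kV^+_l+U^-_kV^-_l .
\]
Both $w$ and $m$ lie in $u^+_kv^-_l$, so $w\sub F^i_{k,l}+m$. Clearly
$m\sub\bar F^i_{k,l}$.

\case{Line B}
By symmetry let $\alpha=(-;2k+1,2l)$, so that
$\bar e_\alpha=x_-+R^i_{2k+1}+S^+_{2l}$. The element $w$ and the first
two summands lie in $u^+_{k+1}$, and
\[
 S^+_{2l}u^+_{k+1}=v^i_lV^+_l(x_++U^-_k)=v^i_l(x_++G^i_{k,l})
 =\xi_++G^i_{k,l}.
\]
Hence $w\sub x_-+R^i_{2k+1}+\xi_++G^i_{k,l}$. Now $w$ and the last three
summands lie in $u^i_k$. So $x_-$ may be replaced by $\xi_-$, and
$w\sub G^i_{k,l}+\bar G^i_{k,l}$.

\case{Line C}
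Put $R=R^+_{2k+1}$ and $S=S^-_{2l+1}$. By \eqref{R1} and \eqref{G2},
$R\sub y_i+\xi_-$ and $S\sub y_i+\xi_+$. By \eqref{split},
\[
 y_i(R+S)\sub U^+_k(y_i+\xi_+)+V^-_l(y_i+\xi_-)
 =y_iU^+_k+y_iV^-_l+\xi_++\xi_- .
\]
Thus
\[
 w\sub x_i+y_i(R+S)\sub y_i(\bar f_\alpha+\xi_++\xi_-)
 =\bar f_\alpha+y_i(\xi_++\xi_-).
\]
The last summand lies in $f_\alpha$, because $\xi_\pm\sub u^i_kv^i_l$.
\end{proof}

\begin{proposition}\label{conj2}
We have $z_n=a_1(n)a_2(n)a_3(n)$.
\end{proposition}

\begin{proof}
Put $m_t=d_t(n)a_t(n)$. By \eqref{indep}, the right side equals
$m_1+m_2+m_3$. In view of Lemma \ref{sandwich}, it suffices to prove
$m_1\sub z_n$.

First, $m_t\sub y_t(n+1)$. This is clear for $n=0$. For $n\ge1$, Lemma
\ref{sandwich} and the inclusions $x_j(n)\sub y_j(n)$ give
$a_t(n)+y_t(n+1)\sub a_t(n-1)$. Hence, by Proposition \ref{conj3},
\[
 m_t\sub d_t(n)a_t(n-1)=y_t(n+1)+x_t(n)a_t(n-1)=y_t(n+1).
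\]
The components of $m_1$ in $d_2(n)+d_3(n)$ lie in $m_2$ and $m_3$. Let
$\alpha$ run over the triples of level $n$ and type $1$. By Lemma
\ref{ebar} and \eqref{indep},
\[
 m_1\sub y_1(n+1)\bigl(y_2(n+1)+y_3(n+1)\bigr)
 \sub\sum e_\alpha\bar e_\alpha\sub x_1(n+1)+z_n .
\]
We intersect with $a_1(n)$ and use Proposition \ref{conj3} and Lemma
\ref{sandwich} once more:
\[
 m_1\sub a_1(n)x_1(n+1)+z_n\sub y_1(n+2)+z_n=z_n .\qedhere
\]
\end{proof}

Propositions \ref{conj3} and \ref{conj2} prove Theorem \ref{thA}, 1).

\section{Perfect polynomials in $\D$}\label{sec3}

\subsection{The union of the sublattices $H^+(n)$}

For $t=1,2,3$, choose $w_t$ in the chain
$0\sub x_t(n+1)\sub y_t(n+1)\sub d_t(n)$. Since $w_t\sub a_j(n)$ for
$j\ne t$, the modular law and Proposition \ref{conj2} give
\begin{equation}\label{form}
 z_n+w_1+w_2+w_3=\bigcap_{t=1}^3\bigl(a_t(n)+w_t\bigr).
\end{equation}
The $t$-th factor is $a_t(n)$, $b_t(n)$, $c_t(n)$ or $a_1(n)+a_2(n)$. The
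left side shows that the elements \eqref{form} are closed under sums, and
the right side that they are closed under intersections. Hence they are
exactly the elements of $H^+(n)$.

\begin{proposition}\label{sublattice}
The set $H^+$ is a sublattice of $\D$.
\end{proposition}

\begin{proof}
Let $h\in H^+(n)$ and $h'=z_m+w'_1+w'_2+w'_3\in H^+(m)$, where $m>n$. By
Lemma \ref{sandwich},
\[
 z_m\sub\sum_ty_t(m+1)\sub z_{m-1}.
\]
If $m\ge n+2$, then also $x_t(m)\sub y_t(m)\sub z_n$, and so
$h'\sub z_n\sub h$.

Let $m=n+1$. Then $h+h'$ is obtained from $h$ by adding some of the
elements $x_t(n+1)$. Thus $h+h'\in H^+(n)$.

To compute $hh'$, we intersect $h'$ successively with the three factors
of $h$ in \eqref{form}. Since $h'\sub b_t(n)$, only a factor $a_t(n)$ has
any effect. All summands of $h'$ other than $w'_t$ lie in $a_t(n)$, so
the effect is to replace $w'_t$ by $w'_ta_t(n)$. This changes nothing
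unless $w'_t=x_t(n+1)+y_t(n+2)$. In that case $w'_ta_t(n)=y_t(n+2)$ by
Proposition \ref{conj3}. Thus $hh'\in H^+(n+1)$.
\end{proof}

\begin{proposition}\label{below}
Every element of $H^+$ contains every element of $H^-$. It also contains
$x_iy_j$ and $x_i(x_j+x_k)$, where $\{i,j,k\}=\{1,2,3\}$.
\end{proposition}

\begin{proof}
Put $\pi_m=u^1_mu^2_mu^3_m$. For $k\ge1$, \eqref{R2} and Lemma
\ref{sandwich} give
\[
 \pi_{k+1}\sub u^+_k(x_i+R^+_{2k})=x_iu^+_k+R^+_{2k}
 \sub e^i_{2k,0}+e^+_{2k,0}\sub z_{2k-1}.
\]
So each element of $H^+$ contains $\pi_m$ for all large $m$.

We claim that $(u^i_k)^*\sub\pi_m$ for all $i,k,m$. For $k=0$ the left
side is $0$. By induction,
\[
 (u^i_{k+1})^*=y_i\bigl(x_++(u^+_k)^*\bigr)\sub y_iu^i_mu^+_m\sub\pi_m .
\]
Hence $h^*\sub\pi_m^*\sub\pi_m\sub h'$ for $h,h'\in H^+$ and large $m$.
Finally, $x_+y_i$ and $x_i(x_++x_-)$ lie in every $\pi_m$, and $H^+$ is
invariant under permutations of the three chains.
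\end{proof}

\subsection{The zero sets of the elements of $H^+$}\label{s_zero}

We use the standard theory of quiver representations; see
\cite[Ch.~VIII]{ARS}. Let $\cS$ be a disjoint union of chains with star
quiver $Q$. The $\cS$-spaces are the representations of $Q$ all of whose
maps are injective. Decomposing each arm into intervals shows that any
other indecomposable representation has zero central space. It therefore
has no nonzero morphism to an $\cS$-space. Thus \emph{every predecessor
of an $\cS$-space among the representations of $Q$ is an $\cS$-space}.

Let $\Phi^\pm$ be the Coxeter functors. For $\D$, where
$Q=\widetilde E_6$, let $P_0,P_{y_t},P_{x_t}$ be the indecomposable
projectives, and put $P_\nu(n)=(\Phi^-)^nP_\nu$. The predecessor relation
on these preprojectives is generated by the arrows
\[
 P_0(n)\to P_{y_t}(n)\to P_{x_t}(n)\to P_{y_t}(n+1),\qquad
 P_{y_t}(n)\to P_0(n+1),
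\]
and preprojectives have no other predecessors.

\begin{proposition}\label{zeros}
Over any field, $h\mapsto Z(h)$ is a bijection from $H^+$ onto the set of
nonempty finite predecessor-closed sets of preprojectives.
\end{proposition}

\begin{proof}
Let $Z_n$ be the set of predecessors of $P_0(n)$, including $P_0(n)$. The
set of all $P_\nu(m)$ with $m\le n$ is the disjoint union of $Z_n$ and
the three chains
\[
 C_t\colon\quad P_{x_t}(n-1)\to P_{y_t}(n)\to P_{x_t}(n),
\]
where the first term is absent if $n=0$. The predecessor-closed sets of
preprojectives containing $P_0(n)$ but not $P_0(n+1)$ are the unions of
$Z_n$ with initial segments of $C_1,C_2,C_3$.

The space $\Phi^+X$ consists of the triples $(\eta_1,\eta_2,\eta_3)$ with
$\eta_i\in y_i(X)$ and $\sum\eta_i=0$. Let $\varphi_i$ be its coordinate
projections. By \cite[Prop.~2.13.3]{St04},
\[
 x_t(m+1)(X)=\sum_i\varphi_i\bigl(x_t(m)(\Phi^+X)\bigr)\qquad(m\ge1),
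\]
and likewise for $y_t$. The $\varphi_i$ have no common kernel. So
$x_t(m+1)$ vanishes on $X$ if and only if $x_t$ vanishes on
$(\Phi^+)^mX$, and the same holds for $y_t$.

If $a_t(n)$ vanishes on an indecomposable $X$, then $y_{t+1}$ and
$y_{t-1}$ vanish on $(\Phi^+)^nX$. The latter is then zero or projective,
so $X=P_\nu(m)$ with $m\le n$. Among these representations:
\begin{itemize}
\item $x_j(n+1)$ is nonzero only on $P_{x_j}(n)$;
\item $y_j(n+1)$ is nonzero exactly on $P_{y_j}(n)$ and $P_{x_j}(n)$;
\item for $n\ge1$, $x_j(n)$ is nonzero exactly on $P_{x_j}(n-1)$ and
$P_{y_j}(n)$.
\end{itemize}
Therefore the zero sets of $a_t(n)$, $b_t(n)$, $c_t(n)$ and
$a_1(n)+a_2(n)$ are the unions of $Z_n$ with the initial segments of
$C_t$, in decreasing order. (For $n=0$ the last two elements coincide.)
Since $Z(ab)=Z(a)\cup Z(b)$ for perfect $a$ and $b$, the proposition
follows from \eqref{form}.
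\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}, 2)]
By Propositions \ref{sublattice} and \ref{below}, $H^+$ and $H$ are
sublattices. Let $X^*$ be the dual space of $X$, with
$x_i(X^*)=y_i(X)^\perp$ and $y_i(X^*)=x_i(X)^\perp$. Then
$a^*(X^*)=a(X)^\perp$, so $\cT(a^*)=Z(a)^*$. By Proposition \ref{zeros},
the sets $\cT(h)$, $h\in H$, are pairwise distinct. Thus $h\mapsto\cT(h)$
embeds $H$ in a lattice of sets, and $H$ is distributive.
\end{proof}

\section{Perfect polynomials for an arbitrary poset}\label{sec4}

\subsection{From polynomials to representations}

\begin{lemma}\label{free}
For each $a\in L(\cS)$ there are an $\cS$-space $M$ and a vector
$\mu\in M$ such that $a(X)=\{f(\mu)\mid f\in\Hom(M,X)\}$ for all $X$.
\end{lemma}

\begin{proof}
For $a=p\in\cS$, take $M=K$ and $\mu=1$, with $M_q=K$ for $q\ge p$ and
$M_q=0$ otherwise. For $a=I$, take $M=K$ and $\mu=1$ with all $M_q=0$.
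For $a=0$, take $M=0$. Suppose that $(M,\mu)$ and $(M',\mu')$ serve for
$a$ and $a'$. Then $(M\oplus M',\mu+\mu')$ serves for $a+a'$. For $aa'$,
take the quotient of $M\oplus M'$ by $K(\mu-\mu')$, with the images of
the subspaces and the image of $\mu$.
\end{proof}

\subsection{From representations to polynomials}\label{s_suff}

Let $C$ be a finite set with labels $p(c)\in\cS$, $c\in C$. Let $A$ be
the $\cS$-space with basis $C$ in which $A_q$ is spanned by the $c$ with
$p(c)\le q$. Let $T$ be a finite dimensional vector space. We call a
linear map $m\colon A\to T$ \emph{rigid} if every linear map $A\to T$ has
the form $gm-mh$, where $g\in\End_K(T)$ and $h$ is an endomorphism of the
$\cS$-space $A$. The \emph{graph} of a matrix has the rows and columns as
vertices and the nonzero entries as edges.

\begin{lemma}[cf.\ \cite{Ri98,GKM12}]\label{forest}
If $m$ is rigid, there are an automorphism $h$ of $A$ and a basis of $T$
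such that the matrix of $mh$ has entries $0,1$ and its graph is a forest.
\end{lemma}

For the proof, see Appendix \ref{appB}.

\begin{lemma}\label{trace}
Let $T$ be an $\cS$-space, and let $m\colon A\to T$ be a rigid map with
$m(A_q)=T_q$ for all $q$. Then there is $a\in L(\cS)$ such that
$a(X)=\sum_{f\in\Hom(T,X)}f(T)$ for all $X$.
\end{lemma}

\begin{proof}
By Lemma \ref{forest}, we may assume that in a basis $B$ of $T$ the
matrix of $m$ has entries $0,1$ and its graph is a forest on $B\cup C$.
A morphism $T\to X$ is a family of vectors $\xi_b\in X$, $b\in B$, with
\begin{equation}\label{cond}
 \sum_{b\text{ adjacent to }c}\xi_b\in X_{p(c)}\qquad(c\in C).
\end{equation}
Fix $b_0\in B$ and root its component at $b_0$. Starting from the leaves,
define for the vertices $b\in B$ of this component
\[
 w(b)=\bigcap_{c\text{ child of }b}
 \Bigl(p(c)+\sum_{b'\text{ child of }c}w(b')\Bigr),
\]
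where an empty intersection is $I$ and an empty sum is $0$. Different
branches involve disjoint sets of unknowns. So, by induction, $w(b)(X)$
is the set of vectors $\xi_b$ which extend to a solution of \eqref{cond}
on the subtree below $b$. On the other components we may take the zero
solution. Thus the polynomial $a_{b_0}=w(b_0)$ has the value
$\{f(b_0)\mid f\in\Hom(T,X)\}$. Put $a=\sum_{b_0\in B}a_{b_0}$.
\end{proof}

\begin{proposition}\label{generator}
Let $\cT$ be finitely generated and successor-closed, and let $\cA$ be
the class of finite direct sums of its members. There is $T\in\cA$ with
the following properties.

1) Every $X\in\cA$ is spanned by the images of morphisms $T\to X$.

2) Every morphism $E\to T$ with $E\in\cA$ which is surjective as a linear
map has a section in the category of $\cS$-spaces.

3) There is a rigid map $m\colon A\to T$ with $m(A_q)=T_q$ for all $q$.
\end{proposition}

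\begin{proof}
Let $T_1,\dots,T_r$ generate $\cT$. Put $T=\bigoplus T_j^{\dim T_j}$, and
let $\tau\in T$ be the vector whose coordinates run through bases of the
$T_j$. Then each vector of each $X\in\cA$ is the image of $\tau$ under a
morphism $T\to X$. Among all pairs $(T,\tau)$ with $T\in\cA$ and with
this property, choose one with $\dim T$ minimal. Heading 1) is clear.

2) Let $\phi$ be an endomorphism of $T$ fixing $\tau$. By Fitting's
lemma, the image of a high power of $\phi$ is a direct summand of $T$
containing $\tau$. By minimality, $\phi$ is invertible. Now let
$\pi\colon E\to T$ be surjective. Choose a morphism $f\colon T\to E$
sending $\tau$ to a preimage of $\tau$. Then $\pi f$ is invertible, so
$\pi$ has a section.

3) For each $p\in\cS$, choose vectors of $T_p$ forming a basis modulo
$\sum_{q<p}T_q$, and label them by $p$. This defines $C$, $A$ and $m$,
with $m(A_q)=T_q$. For a linear map $e\colon A\to T$, define an
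$\cS$-space by
\[
 E=T\oplus T,\qquad E_q=\{(ma+ea',\,ma')\mid a,a'\in A_q\}.
\]
The inclusion $\iota\colon T\to E$ of the first summand and the
projection $\pi\colon E\to T$ onto the second are morphisms, and
$\pi(E_q)=T_q$. Consider a morphism from $E$ to an indecomposable outside
$\cT$. It kills $\iota(T)$, since $\cT$ is successor-closed. It therefore
factors through $\pi$, and is zero for the same reason. Hence $E\in\cA$.

By 2), $\pi$ has a section $\xi\mapsto(g\xi,\xi)$. For each $c\in C$
choose $h(c),h'(c)\in A_{p(c)}$ such that
\[
 (gmc,\,mc)=\bigl(mh(c)+eh'(c),\,mh'(c)\bigr).
\]
This defines endomorphisms $h,h'$ of $A$ with $gm=mh+eh'$ and $mh'=m$.
The map $m$ identifies $A_p/\sum_{q<p}A_q$ with $T_p/\sum_{q<p}T_q$. So
$h'$ induces the identity on each of these quotients, and is invertible.
It follows that $e=gm-mh(h')^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}, 1)]
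On perfect elements, $a\mapsto\cT(a)$ takes sums to unions and preserves
intersections. It is injective modulo $\theta_K$.

Let $a$ be perfect. Since morphisms preserve the values of $a$, the set
$\cT(a)$ is successor-closed. Take $(M,\mu)$ from Lemma \ref{free} and
decompose $M$ into indecomposables. We have $\mu\in a(M)$, and $a(M)$ is
the sum of the summands belonging to $\cT(a)$. Hence these summands
generate $\cT(a)$.

Conversely, let $\cT$ be finitely generated and successor-closed. Apply
Lemma \ref{trace} to the space $T$ of Proposition \ref{generator}. The
resulting polynomial has the value $X$ for $X\in\cT$, and the value $0$
on all other indecomposables.
\end{proof}

\subsection{Unions of chains. Completeness of $H$}

Let $Q$ be a star quiver which is not of Dynkin type. We need three known
facts about an indecomposable representation $M$ of $Q$.
\begin{enumerate}
\item[(a)] If $M$ is preprojective, the indecomposables which are not
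successors of $M$ are preprojective and finite in number. The dual
statement holds for preinjective $M$.
\item[(b)] If $M$ is not projective, there is a nonsplit exact sequence
$0\to\Phi^+M\to E\to M\to0$ in which every indecomposable summand of $E$
is a successor of $\Phi^+M$ and a predecessor of $M$.
\item[(c)] If $M$ is regular, then $\Hom(M,(\Phi^+)^nM)\ne0$ for some
$n\ge1$.
\end{enumerate}
For (a) and (b), see \cite[Ch.~V, VIII]{ARS}. Fact (c) holds by
periodicity in the tame case \cite{DR76}, and is a theorem of Baer
\cite{Ba86} in the wild case.

\begin{proof}[Proof of Theorem \ref{thB}, 2)]
A finite set is finitely generated. Suppose that the complement of a
successor-closed set $\cT$ is finite. Passing to dual spaces and
annihilators turns this complement into a finite successor-closed set for
the opposite poset. By heading 1), it comes from a perfect element. The
dual polynomial $a$ is perfect and $\cT(a)=\cT$. So $\cT$ is finitely
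generated.

Conversely, let $\cT\ne\varnothing$ be finitely generated and
successor-closed. Write the space of Proposition \ref{generator} as
$T=M\oplus T'$ with $M$ indecomposable. Recall from \S\ref{s_zero} that
predecessors of $\cS$-spaces are $\cS$-spaces. If $M$ is preprojective,
then by (a) the complement of $\cT$ is a finite set of preprojectives.

Otherwise consider the sequence (b). If $\Phi^+M\in\cT$, then $E\in\cA$.
By Proposition \ref{generator}, 2), the map $E\oplus T'\to M\oplus T'$
would split, which is impossible. So $\Phi^+M\notin\cT$. If $M$ were
regular, (c) and (b) would make $\Phi^+M$ a successor of $M$, a
contradiction. Hence $M$ and $\Phi^+M$ are preinjective. No predecessor
of $\Phi^+M$ lies in $\cT$, so by (a) the set $\cT$ is a finite set of
preinjectives.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}, 3)]
Let $a$ be perfect over $K$. By Theorem \ref{thB}, one of $Z(a)$ and
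$Z(a^*)$ is a finite predecessor-closed set of preprojectives. By
Proposition \ref{zeros}, $a$ or $a^*$ is equivalent to an element of
$H^+\cup\{I\}$. Uniqueness holds because the sets $\cT(h)$, $h\in H$, are
distinct.
\end{proof}

\begin{remark}
The dichotomy of Theorem \ref{thB}, 2) fails for general posets. Let
$\cS$ consist of an element $p$, a four-element antichain below $p$, and
another above $p$. Then $p$ is perfect, and both $\cT(p)$ and $Z(p)$ are
infinite.
\end{remark}

\section{Perfect polynomials and the characteristic of the field}
\label{sec5}

\begin{proof}[Proof of Theorem \ref{thC}, 1)]
The inclusion $a(X)\sub b(X)$ holds for all $X$ over $K$ if and only if
$\mu\in b(M)$, where $(M,\mu)$ is attached to $a$ by Lemma \ref{free}. By
the construction of $M$, this is the solvability in $K$ of a finite
system of linear equations with integer coefficients independent of $K$.
Hence $\theta_K$ depends only on the characteristic of $K$. Moreover, an
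equivalence valid over $\mathbb Q$ is valid in all but finitely many
characteristics. Now apply Theorem \ref{thA}, 3).
\end{proof}

\begin{lemma}\label{detect}
For each prime $p$ there are $\omega_p,\omega'_p\in\D$ with the following
property. Let $X$ be an indecomposable preprojective over any field $K$.
If $\operatorname{char}K=p$, then $\omega'_p(X)=0$ and $\omega_p(X)$ has
codimension at most $30$. Otherwise $\omega_p(X)=0$ and $\omega'_p(X)$
has codimension at most $30$.
\end{lemma}

\begin{proof}
We evaluate all polynomials on $X$. By Propositions \ref{below} and
\ref{zeros}, the sum $x_1+x_2+x_3$ is direct, and $x_iy_j=0$ for
$i\ne j$.

Let $d=\dim X$, and let $\gamma_{i1},\gamma_{i2},\gamma_{i3}$ be the
dimensions of the quotients of the flag $0\sub x_i\sub y_i\sub X$. The
Tits form of $\widetilde E_6$ equals
$\frac12\sum_{i,j}(\gamma_{ij}-d/3)^2$, and its value on $X$ is $1$.
Hence $\dim x_i\ge d/3-2$ and $\dim y_i\ge2d/3-2$. So $x_i+y_j$ has
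codimension at most $4$ for $i\ne j$, and
\[
 D_1=x_1(x_2+y_3)(x_3+y_2)
\]
has dimension at least $d/3-10$.

For $\xi\in D_1$ there are unique $\alpha\xi\in x_2$ and
$\beta\xi\in x_3$ with $\xi-\alpha\xi\in y_3$ and $\xi-\beta\xi\in y_2$.
The maps $\alpha,\beta$ are isomorphisms of $D_1$ onto
$D_2=x_2(D_1+y_3)$ and $D_3=x_3(D_1+y_2)$. We use them to identify
$D_1\oplus D_2\oplus D_3$ with $D_1^3$. Then
\begin{gather*}
 C_{12}:=y_3(D_1+D_2)=\{(\xi,-\xi,0)\},\qquad
 C_{13}:=y_2(D_1+D_3)=\{(\xi,0,-\xi)\},\\
 C_{23}:=(C_{12}+C_{13})(D_2+D_3)=\{(0,-\xi,\xi)\}.
\end{gather*}
Define polynomials by
\[
 W_0=D_1,\qquad
 W_{m+1}=(D_1+D_2)\bigl(C_{23}+(W_m+D_3)(C_{13}+D_2)\bigr).
\]
By induction, $W_m=\{(\xi,-m\xi,0)\}$. So the pair
$\bigl(D_1W_p,\;D_2(D_1+W_p)\bigr)$ equals $(D_1,0)$ in characteristic
$p$, and $(0,D_2)$ otherwise. Let $\omega_p$ and $\omega'_p$ be the sums
of these two polynomials, respectively, over the three cyclic
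permutations of the chains. The three summands lie in different $x_i$, so
their dimensions add.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thC}, 2)]
There are only finitely many $P_\nu(m)$ of dimension at most $30$, and
their list does not depend on the field. Choose $n_0$ so that all
elements of $H^+(n)$, $n\ge n_0$, vanish on them.

Let $(h_p)$ be a family as in the theorem. Let $J$ be the finite set of
primes with $h_p\ne h_0$, and put $h=h_0\bigcap_{p\in J}h_p\in H^+$.
Write $h$ as a polynomial in the six generators. For $\omega\in\D$, let
$h[\omega]$ be the result of replacing $x_i,y_i$ by
$x_i+\omega,\ y_i+\omega$. Then $h[\omega](X)$ is the preimage in $X$ of
$h(X/\omega(X))$. Put
\[
 a=h+h_0\bigcap_{p\in J}h[\omega'_p]+\sum_{p\in J}h_p\,h[\omega_p].
\]
We claim that $a(X)=h_q(X)$ for every indecomposable $X$ in
characteristic $q$. This is clear if $h(X)=X$, or if all $h_p$ vanish on
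$X$.

In the remaining case $h(X)=0$, so $X$ is preprojective, and $h_p(X)=X$
for some $p$. By the choice of $n_0$, there is no nonzero morphism from
$X$ to a preprojective of dimension at most $30$. Suppose that
$\omega(X)$ has codimension at most $30$. Then $X/\omega(X)$ has no
preprojective summand, and $h[\omega](X)=X$ by Proposition \ref{zeros}.
If instead $\omega(X)=0$, then $h[\omega](X)=h(X)=0$. The claim now
follows from Lemma \ref{detect}.
\end{proof}

\appendix

\section{Comparison with Stekolshchik's admissible elements}\label{appA}

In the notation of \cite{St04}, $u^i_k=a_k^{i,i+1}$ and
$v^i_k=a_k^{i,i-1}$. Table 2.3 of that work also uses the decreasing
chains $\hat u^i_k=A_k^{i+1,i}$ and $\hat v^i_k=A_k^{i-1,i}$. They are
defined by $\hat u^i_0=I$, $\hat u^i_{k+1}=y_++x_i\hat u^+_k$, and by
symmetry. We claim that
\begin{equation}\label{hat}
 x_i\hat u^+_k=x_iu^+_k,\qquad
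 \hat u^i_{k+1}=y_++x_iu^+_k,\qquad
 u^+_k\hat u^i_{k+1}=u^+_ku^i_{k+1}.
\end{equation}
The first relation is clear for $k=0$, and it implies the second. Both
sides of the third then equal $U^+_k+x_iu^+_k$. Intersecting the third
with $x_-\sub u^+_k$ gives the first for $k+1$.

The third relation allows us to erase hats one index at a time. If
$w=y_iy_-$ or $w=x_++x_-$, then $wu^i_k\sub u^+_k$. Also
$R^i_{2k}\sub u^-_k$ and $R^i_{2k+1}\sub u^+_k$. Hence, by induction,
\begin{equation}\label{hat2}
 w\hat u^i_k=wu^i_k,\qquad y_i\hat u^i_{\fl r}\hat u^+_{\ce r}=R^i_r .
\end{equation}

To an admissible sequence of Table 2.3 we attach the triple $(j;r,s)$,
where $j$ is its leftmost letter. In terms of the parameters $k$ and
$q=k+3p$ of that table, $(r,s)$ is given by
\[
\begin{array}{ll}
 \text{Lines 1--6:} & r=2k-1,\quad s=2q,\dots,2q+5;\\
 \text{Lines 7, 8:} & r=s=2k,\quad r=s=2k+1;\\
 \text{Lines 9--14:} & r=2k,\quad s=2q+1,\dots,2q+6 .
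\end{array}
\]
The length of the sequence is $r+s+1$. These are all the triples of type
$1$ with $r\le s$. The other admissible sequences, and the other triples,
are obtained by permuting the chains. By \eqref{hat}, \eqref{hat2} and
their symmetric forms, the columns $e_\alpha$ and $f_\alpha$ of Table 2.3
give our $e_\alpha$ and $f_\alpha$. (These are the ``$a$-forms'' of
\cite{St04}.)

It remains to compare the column $g_{\alpha0}$ with our $g_\alpha$. In
Lines 7 and 8 they have the same form. For the other lines we return to
the parameters $i,k,l$ of our table and write $e=e_\alpha$. We use
\eqref{hat}, \eqref{hat2} and the rule $e(a+cb)=e(ca+b)$, valid for
$e\sub c$.

\case{Lines 1, 3, 5, 9, 11, 13}
\[
 g_{\alpha0}=e(x_++v^i_l\hat u^-_{k+1})
 =e(x_+v^i_l+\hat u^-_{k+1})=e\,\bar G^i_{k,l}.
\]

\case{Lines 2, 4, 6}
\[
 g_{\alpha0}=e(y_iy_-+\hat v^-_lu^i_{k+1})
 =e(y_iV^-_l+u^i_{k+1})=e(V^i_{l+1}+U^i_{k+1}).
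\]

\case{Lines 10, 12, 14}
\[
 g_{\alpha0}=e(y_iy_++\hat v^i_{l-1}u^+_{k+1})
 =e(y_+V^i_{l-1}+x_++U^-_k)=e\,\bar F^i_{k,l}.
\]
Thus $g_{\alpha0}=g_\alpha$ in $\D$.

\section{A proof of the lemma on forests}\label{appB}

We prove Lemma \ref{forest} by Belitskii's reduction. Fix a basis of $T$
and regard $m$ as an endomorphism of $T\oplus A$. We may conjugate $m$ by
units of the algebra $\Lambda_0=\End_K(T)\times\End(A)$, where $\End(A)$
consists of the endomorphisms of the $\cS$-space $A$.

At each stage, the coordinates of $T\oplus A$ are divided into
consecutive nonempty \emph{strips}. There is an equivalence relation on
the strips, and equivalent strips have equal size. Let $\Sigma$ be the
algebra of all block diagonal matrices with equal blocks on equivalent
strips. We maintain the following data.
\begin{enumerate}
\item[(i)] A subalgebra $\Lambda=\Sigma\oplus N$ of $\Lambda_0$, where
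$N$ consists of strictly block upper triangular matrices.
\item[(ii)] A $\Lambda$-bimodule $E\sub\Hom_K(A,T)$, consisting of all
matrices supported on a certain set of blocks, such that
$[\Lambda,m]=E$.
\item[(iii)] A matrix $m_0$ with entries $0,1$ which commutes with
$\Sigma$ and satisfies $m-m_0\in E$. Its graph is a forest, and any two
coordinates in the same component occupy the same position in equivalent
strips.
\end{enumerate}
At the start, the first strip is the basis of $T$. The other strips are
the nonempty sets of elements of $C$ with a given label, arranged in a
linear extension of the order of $\cS$. No two strips are equivalent. We
take $\Lambda=\Lambda_0$, $E=\Hom_K(A,T)$ and $m_0=0$. Condition (ii) is
the rigidity of $m$.

If $E=0$, then $m=m_0$ and we are done. Otherwise take the lowest row of
blocks occurring in $E$, and the leftmost block $(\alpha,\beta)$ of $E$
in that row. Let $E'\subset E$ consist of the matrices vanishing on this
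block. Then $NE+EN\sub E'$, so $E'$ is a $\Lambda$-bimodule. Put
\[
 \mu=(m-m_0)_{\alpha\beta},\qquad
 \delta(\nu)=[\nu,m]_{\alpha\beta}=[\nu,m_0]_{\alpha\beta}\quad(\nu\in N).
\]
Since $m_0$ commutes with $\Sigma$, the map $\delta\colon N\to E/E'$ is a
homomorphism of $\Sigma$-bimodules. The bimodule $E/E'$ is simple, so
$\delta$ is surjective or zero.

In both cases we first conjugate $m$ by a unit of $\Lambda$, which
preserves (ii). We then replace $E$ by $E'$, and $\Lambda$ by the
subalgebra $\Lambda'=\{\lambda\in\Lambda\mid[\lambda,m]\in E'\}$. Clearly
$[\Lambda',m]=E'$, so only (i) and (iii) need to be checked.

\case{Case $\delta$ surjective}
Choose $\nu$ with $\delta(\nu)=-\mu$. Then
\[
 (1+\nu)m(1+\nu)^{-1}=m+[\nu,m](1+\nu)^{-1}\equiv m_0\pmod{E'} .
\]
After this conjugation, $\Lambda'=\Sigma\oplus\ker\delta$. The strips and
$m_0$ are unchanged.

\case{Case $\delta=0$}
By (ii), the map $\sigma\mapsto\sigma_\alpha\mu-\mu\sigma_\beta$ from
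$\Sigma$ to $E/E'$ is surjective. Commutators have trace zero, so the
strips $\alpha$ and $\beta$ are not equivalent. Conjugating by a unit of
$\Sigma$, which fixes $m_0$, we may assume that
$\mu=\left(\begin{smallmatrix}0&1_r\\0&0\end{smallmatrix}\right)$. Then
$\Lambda'$ is the sum of $N$ and of the set of those $\sigma\in\Sigma$
for which
\[
 \sigma_\alpha=\begin{pmatrix}P&*\\0&*\end{pmatrix},\qquad
 \sigma_\beta=\begin{pmatrix}*&*\\0&P\end{pmatrix}
\]
with the same $r\times r$ matrix $P$.

Cut each strip equivalent to $\alpha$ after its first $r$ coordinates,
and each strip equivalent to $\beta$ before its last $r$ coordinates.
Declare corresponding pieces of equivalent strips to be equivalent, merge
the two classes carrying $P$, and discard empty pieces. Then (i) holds
for $\Lambda'$.

Add $\mu$ to $m_0$ in the block $(\alpha,\beta)$, where $m_0$ was zero by
(iii). The new matrix commutes with the new $\Sigma$ and is congruent to
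$m$ modulo $E'$. By (iii), the $2r$ endpoints of the new edges lie in
distinct components of the old forest. So the new graph is a forest. Each
new edge joins equal positions of the merged pieces, and (iii) holds
again.

\smallskip
The dimension of $E$ decreases at every step, so the process ends.\qed

\section*{The conjectures of \cite{St04}}

1. Conjecture 1 (completeness of $H^+\cup H^-$, apart from the trivial
elements $0$ and $I$) is true over each fixed field, by Theorem
\ref{thA}, 3). It is false over all fields at once, by Theorem \ref{thC}.
In the latter setting we have not determined which families $(h_p)$ occur
when some terms lie in the first $n_0$ layers. Not all of them do, since
the value of a polynomial on a one-dimensional representation does not
depend on the field.

2. Conjectures 2 and 3 are true, by Propositions \ref{conj2} and
\ref{conj3}.

3. Conjecture 4 concerns admissible elements of $D^4$ and is not treated
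here.

\end{document}
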